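# Wandering domains of prescribed shape in $\mathbb C^m$ from Runge's theorem for discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boc Thaler proved that the unit ball of $\mathbb C^m$, $m\ge2$, is an escaping wandering domain of one automorphism and an oscillating wandering domain of another. The same holds for every bounded regular domain with polynomially convex closure. We prove all these statements by one short induction. The only approximation theorem used is Runge's theorem for finitely many disjoint discs in the plane. For $m=2$ the automorphisms obtained are transcendental Hénon maps.

## 1. Introduction

The *Fatou set* of an automorphism $F$ of $\mathbb C^m$ is the largest open set on which the iterates $(F^n)_{n\ge0}$ are locally equicontinuous. Our proof works equally for the Euclidean, Fubini–Study and spherical metrics on the target. Norms and diameters are Euclidean, and $\mathbb B$ is the open unit ball.

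A component of the Fatou set is a *wandering domain* if its images under the iterates are pairwise disjoint. It is *escaping* if all its orbits tend to infinity. It is *oscillating* if it has an unbounded orbit and an orbit with a bounded subsequence. An open set is *regular* if it is the interior of its closure.

### Known results

Fornæss and Sibony [FS] constructed the first automorphism with a wandering domain. Wandering domains of transcendental Hénon maps were constructed by Arosio, Benini, Fornæss and Peters [ABFP], and by Arosio, Boc Thaler and Peters [ABP]. These are biholomorphic to $\mathbb C^2$ and to a Short $\mathbb C^2$, respectively.

Boc Thaler [B1, Theorems 1 and 2] realized the ball as an escaping and as an oscillating wandering domain. In the concluding remarks of [B1] he extended this to bounded regular domains with polynomially convex closure. Analogues in one variable are due to Boc Thaler [B2] and to Martí-Pete, Rempe and Waterman [MRW].

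The proof in [B1] is the only one I know for $m\ge 2$. It consists of two inductions, with nine and twelve conditions. Each stage applies the Andersén–Lempert theorem with interpolation twice, checks polynomial convexity of several unions, and creates a new attracting fixed point. The oscillating case also uses the $\lambda$-lemma.

### The result

Write $z=(z_1,z')\in\mathbb C\times\mathbb C^{m-1}$ and $\operatorname{pr}z=z_1$. For a $\mathbb C^{m-1}$-valued function $g$ of one complex variable, put
$$T_g(z)=\bigl(z'+g(z_1),\,z_1\bigr),\qquad F_g=\tfrac12T_g .$$
If $g$ is entire, these are automorphisms of $\mathbb C^m$.

**Theorem.** *Let $m\ge2$ and let $K\subset\mathbb C^m$ be a nonempty polynomially convex compact set. Choose one of the following two behaviours:*

- **(E)** *$F^n\to\infty$ uniformly on $K$;*
- **(O)** *one subsequence of $(F^n|_K)$ tends uniformly to $\infty$, and another is uniformly bounded.*

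*There is an entire map $f\colon\mathbb C\to\mathbb C^{m-1}$ such that $F=F_f$ has the chosen behaviour, $\operatorname{diam}F^n(K)\to0$, and $\partial K$ is disjoint from the Fatou set. Every component of $\operatorname{int}K$ is a wandering domain of $F$, escaping in case* (E) *and oscillating in case* (O).

Taking $K=\overline{\mathbb B}$ gives Theorems 1 and 2 of [B1]. Taking $K=\overline\Omega$ gives the extension to regular open sets $\Omega$. The special form of $F$ is an additional conclusion, which appears to be new.

### What is new in the proof

1. A single explicit orbit, preserved throughout the construction, replaces the saddle point and the $\lambda$-lemma.
2. The two cases are treated together, without attracting fixed points. At each stage we separate $K$ from a nearby point $p$. One of the two then passes through $\mathbb B$ while the other stays far away. Sending $p$ gives (E), and sending $K$ gives (O).
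3. The separation comes from Cauchy's inequality (Section 2). We need neither the Andersén–Lempert theorem nor any result on polynomial convexity of unions in $\mathbb C^m$.

Several ideas are borrowed. The construction of wandering domains by Runge approximation goes back to Eremenko and Lyubich [EL]. From [ABFP, ABP] we take the use of Hénon maps, whose limits are automatically invertible. From [ABP] we also take the device of realizing a composition of such maps on widely spaced discs. Test points accumulating on the boundary are used in [B1], and the formulation for compact sets follows [MRW]. The decomposition of a vector field into shears is Andersén's idea [A]; we prove the small part of it that we need.

## 2. Separating a point from a compact set

**Lemma.** *Let $L\subset\mathbb C^m$ be a nonempty polynomially convex compact set and let $p\notin L$. There is a composition $\Phi=T_{g_l}\circ\dots\circ T_{g_1}$, with polynomial maps $g_j$, such that*
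$$|\operatorname{pr}\Phi(p)|>\max_L|\operatorname{pr}\Phi| .$$

*Proof.* Let $G$ be the set of all such compositions. The map $T_0$ permutes the coordinates cyclically, so $T_0^m=\mathrm{id}$. Hence $G$ contains the maps $T_0^{-1}T_g(z)=(z_1,z'+g(z_1))$. Conjugating by powers of $T_0$, we see that $G$ contains all elementary transvections, and therefore $SL_m(\mathbb C)$. Conjugating by $SL_m(\mathbb C)$, we see that $G$ contains every *shear*
$$z\mapsto z+u(\ell(z))\,v,$$
where $u$ is a polynomial in one variable, $\ell\ne0$ is a linear form, and $\ell(v)=0$.

Choose a polynomial $P$ with $|P(p)|>1>\max_L|P|$. Choose $\delta>0$ such that $|P|<1$ on the closed $\delta$-neighbourhood $L_\delta$ of $L$. Put
$$H=(z_2-p_2)P^N,\qquad V=(\partial_2H,\,-\partial_1H,\,0,\dots,0).$$
Fix $N$ so large that
$$\max_{L_\delta}|V|<\delta,\qquad |\operatorname{pr}V(p)|=|P(p)|^N>\max_{L_\delta}|z_1| .$$

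Powers of linear forms span the polynomials, by polarization. So $H$ is a finite sum $\sum u_\nu\circ\ell_\nu$, and
$$V(z)=\sum u_\nu'(\ell_\nu(z))\,v_\nu,\qquad v_\nu=(\partial_2\ell_\nu,-\partial_1\ell_\nu,0,\dots,0),\qquad \ell_\nu(v_\nu)=0 .$$
For $t\in\mathbb C$, let $S_t\in G$ be the composition, in a fixed order, of the shears $z\mapsto z+t\,u_\nu'(\ell_\nu(z))v_\nu$. It is polynomial in $(t,z)$, and $S_t(z)=z+tV(z)+O(t^2)$ locally uniformly in $z$.

Fix $k$ so large that, for all $|t|\le1$, the map $S_{t/k}$ moves each point of $L_\delta$ by at most $\delta/k$. Then its $k$-th iterate $\Phi_t\in G$ maps $L$ into $L_\delta$. The polynomial $t\mapsto\operatorname{pr}\Phi_t(p)$ has derivative $\operatorname{pr}V(p)$ at $0$. By Cauchy's inequality, some $t$ with $|t|=1$ satisfies
$$|\operatorname{pr}\Phi_t(p)|\ge|\operatorname{pr}V(p)|>\max_{L_\delta}|z_1|\ge\max_L|\operatorname{pr}\Phi_t|.\qquad\square$$

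## 3. The inductive step

Let $e_1,\dots,e_{m-1}$ be the standard basis of $\mathbb C^{m-1}$, and let $\Delta_r=\{x\in\mathbb C:|x|<r\}$. Let $\mathcal E$ be the set of entire maps $\mathbb C\to\mathbb C^{m-1}$ that agree on $\mathbb Z$ with
$$f_*(x)=2(x+1)e_1-\tfrac{x-1}2\,e_{m-1}.$$
All the maps $F_f$ with $f\in\mathcal E$ share one orbit:
$$q_j=\bigl(j,0,\dots,0,\tfrac{j-1}2\bigr),\qquad F_f(q_j)=q_{j+1}\quad(j\in\mathbb Z).\tag{1}$$
(For $m=2$ there are no zeros in the middle.) This orbit comes from infinity, passes through $q_0\in\mathbb B$, and returns to infinity.

A *state* is a quadruple $(f,r,n,d)$ with $f\in\mathcal E$, $r\in\{\frac32,\frac52,\dots\}$, $n\ge0$ an integer and $\operatorname{diam}F_f^n(K)<d$, such that every $z\in K$ satisfies
$$\operatorname{pr}F_f^j(z)\in\Delta_r\quad(0\le j<n),\qquad \operatorname{Im}\operatorname{pr}F_f^n(z)>r.\tag{2}$$
Thus $f|_{\Delta_r}$ determines the first $n$ images of $K$ and leaves the next one free.

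**Proposition.** *Let $(f,r,n,d)$ be a state, let $p\notin K$ satisfy* (2), *and let $\varepsilon>0$. Let $(X,Y)$ be either $(\{p\},K)$ or $(K,\{p\})$. Then there are a state $(\tilde f,\tilde r,\tilde n,d/2)$, an integer $\tau$ with $n<\tau<\tilde n$, and $\eta>0$ with the following properties. We have $\tilde r>r$ and $|\tilde f-f|<\varepsilon$ on $\Delta_r$. Moreover, every entire map $\varphi$ with $|\varphi-\tilde f|<\eta$ on $\Delta_{\tilde r}$ satisfies:*

- **(a)** *$\operatorname{diam}F_\varphi^j(K)<d$ for $n\le j<\tilde n$;*
- **(b)** *$F_\varphi^\tau(X)\subset\mathbb B$;*
- **(c)** *$|F_\varphi^j|>r$ on $Y$ for $n\le j<\tilde n$.*

*Proof.* We build a model $h$ for $\tilde f$ on a finite list of open discs with pairwise disjoint closures, and apply Runge's theorem at the end. The first disc is $\Delta_r$, where $h=f$. The other discs will have closures disjoint from $\mathbb Z$, and $h$ will be polynomial on each of them. A listed disc is *vacant* if $h$ has not yet been defined on it.

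**Moves.** Let $A\subset\mathbb C^m$ be compact, $s>0$ and $b\in\mathbb C^m$. Suppose that $\operatorname{pr}(sA+b)$ lies in a vacant disc. Given a polynomial map $g$ and $c>0$, define on that disc
$$h(x)=s\,g\Bigl(\frac{x-b_1}s\Bigr)+ic\,e_1 .$$
Then
$$F_h(sz+b)=\tfrac s2\,T_g(z)+\tfrac12(b'+ic\,e_1,\ b_1)\qquad(z\in A).$$
Increasing $c$ only translates the projection of the image upwards. We take $c$ large and enclose this projection in a new vacant disc, whose closure lies above the closures of all listed discs. In particular, it lies in $\{\operatorname{Im}x>r\}$. We call this a *$g$-move*.

Moves can be repeated. Starting from $s=1$ and $b=0$, the moves $g_1,\dots,g_j$ give
$$F_h^j=2^{-j}\,T_{g_j}\circ\dots\circ T_{g_1}+\text{const}\qquad\text{on }A.\tag{3}$$
Since $T_0$ is an isometry, a $0$-move halves distances.

**Step 1: reserve a passage through $\mathbb B$.** Let $N=r+\frac12$. By (1), every $w\in\mathbb B$ close enough to $q_0$ has an orbit $w_j=F_f^j(w)$ with $|\operatorname{pr}w_j-j|<\frac14$ for $|j|\le N$. The functions $\operatorname{pr}F_f^{\pm N}$ are nonconstant, so we can choose such a $w$ with $\operatorname{pr}w_{\pm N}\ne\pm N$. List two vacant discs $D_\pm$, centred at $\operatorname{pr}w_{\pm N}$, with closures in $\{0<|x\mp N|<\frac14\}$.

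Let $W$ be the open ball of radius $\delta$ about $w_{1-N}$. Take $\delta$ smaller than the radius of $D_-$, and so small that
$$\operatorname{pr}F_f^j(W)\subset\Delta_r\ \ (0\le j\le 2N-2),\qquad F_f^{N-1}(W)\subset\mathbb B,\qquad \operatorname{pr}F_f^{2N-1}(W)\subset D_+,\tag{4}$$
and $\operatorname{diam}F_f^j(W)<d$ for $0\le j\le 2N-1$. Since $h=f$ on $\Delta_r$, these statements also hold for $F_h$.

**Step 2: shrink $K$ and separate it from $p$.** Put $K^*=F_f^n(K)$ and $p^*=F_f^n(p)\notin K^*$. Automorphisms preserve polynomial convexity, because entire functions are locally uniform limits of polynomials. So the Lemma applies to $K^*$ and $p^*$, and gives a map $\Phi=T_{g_l}\circ\dots\circ T_{g_1}$.

By (2), the projection of $A=K^*\cup\{p^*\}$ lies in a disc with closure in $\{\operatorname{Im}x>r\}$. List this disc as vacant. Starting from $A$, make $mM$ moves with $g=0$, followed by the moves $g_1,\dots,g_l$. Since $T_0^m=\mathrm{id}$, formula (3) shows that the images of $K^*$ during the last $l$ moves have diameters
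$$2^{-mM-j}\operatorname{diam}\,(T_{g_j}\circ\dots\circ T_{g_1})(K^*)\qquad(1\le j\le l).$$
Choose the integer $M$ so that these are all less than $\min(d,\delta)$. The earlier images of $K^*$ have diameter less than $d$ as well.

We have reached time $t=n+mM+l$, and $F_h^{t-n}=2^{n-t}\Phi+\text{const}$ on $A$. By the choice of $\Phi$, the sets $\operatorname{pr}F_h^t(X)$ and $\operatorname{pr}F_h^t(Y)$ lie in two discs $D_X$ and $D_Y$ with disjoint closures. In the last move, we translate both above all earlier discs and list them in place of the single new disc.

**Step 3: send $X$ through the passage while $Y$ waits.** Where $h$ is constant, $F_h$ halves distances. The choice of the constant lets us prescribe the first $m-1$ coordinates of the image of one point.

Fix $a\in F_h^t(X)$. Choose a constant value of $h$ on $D_X$ so that $\operatorname{pr}F_h(a)=\operatorname{pr}w_{-N}$. Then choose a constant value on $D_-$ so that $F_h^2(a)=w_{1-N}$. This is possible because both points have last coordinate $\frac12\operatorname{pr}w_{-N}$.

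Since $\operatorname{diam}F_h^t(X)<\delta$, we get $\operatorname{pr}F_h^{t+1}(X)\subset D_-$ and $F_h^{t+2}(X)\subset W$. Put $\tau=t+N+1$. By (4),
$$F_h^\tau(X)\subset\mathbb B,\qquad \operatorname{pr}F_h^{t+2N+1}(X)\subset D_+ .$$
To the set $F_h^t(Y)$, whose projection lies in the vacant disc $D_Y$, apply $2N+1$ moves with $g=0$.

**Step 4: the new state.** Whether $K=X$ or $K=Y$, the set $\operatorname{pr}F_h^{t+2N+1}(K)$ now lies in a vacant disc. Choose $\tilde r\in\{r+1,r+2,\dots\}$ so that $\Delta_{\tilde r}$ contains all listed discs. Apply one more $0$-move to this image of $K$, with $c$ so large that the new image projects into $\{\operatorname{Im}x>\tilde r\}$. Put $\tilde n=t+2N+2$.

Let $U\subset\Delta_{\tilde r}$ be the union of the discs on which $h$ has been defined. By construction:

- $F_h$ satisfies (a), (b) and (c);
- $F_h$ satisfies (2) on $K$, with $\tilde r,\tilde n$ in place of $r,n$;
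- $\operatorname{diam}F_h^{\tilde n}(K)<d/2$.

These are finitely many strict inequalities for iterates on compact sets, and they evaluate $h$ only on a compact subset of $U$. By continuity, there is $\eta\in(0,\varepsilon)$ such that they all hold for $F_\varphi$ whenever $|\varphi-h|<2\eta$ on $U$.

Consider the map equal to $0$ on $\Delta_r$ and to $(h(x)-f(x))/\sin\pi x$ on the other discs of $U$. It extends holomorphically to a neighbourhood of $\overline U$, which is a finite union of disjoint closed discs. By Runge's theorem, applied to each coordinate, it is a uniform limit on $\overline U$ of polynomial maps $Q$. For a good enough approximation, the map
$$\tilde f(x)=f(x)+Q(x)\sin\pi x$$
satisfies $|\tilde f-h|<\eta$ on $U$. It belongs to $\mathcal E$ and has all the required properties. $\square$

## 4. Proof of the Theorem

Conjugation by the translation with vector $(ic,0,\dots,0,ic/2)$ preserves the class of maps $F_f$ with $f$ entire. So we may assume that $\operatorname{Im}z_1>\frac32$ on $K$. Then
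$$(f_1,r_1,n_1,d_1)=(f_*,\ \tfrac32,\ 0,\ 1+\operatorname{diam}K)$$
is a state. Fix a sequence $(\zeta_k)$ in $\partial K$ such that every point of $\partial K$ is the limit of a subsequence.

Given the state $(f_k,r_k,n_k,d_k)$, choose $p^{(k)}\notin K$ within distance $1/k$ of $\zeta_k$, and so close to it that (2) holds. Apply the Proposition with
$$\varepsilon=2^{-k}\min(1,\eta_1,\dots,\eta_{k-1}),$$
taking $X=\{p^{(k)}\}$ in case (E) and $X=K$ in case (O). This gives the next state and numbers $\tau_k,\eta_k$.

We have $r_k\to\infty$, $n_k\to\infty$ and $d_k\to0$. The maps $f_k$ converge locally uniformly to an entire map $f$, and $|f-f_{k+1}|\le 2^{-k}\eta_k<\eta_k$ on $\Delta_{r_{k+1}}$. Hence the automorphism $F=F_f$ satisfies (a), (b) and (c) at every stage.

*The orbit of $K$.* By (a), $\operatorname{diam}F^n(K)\to0$. In case (E), (c) gives $|F^j|>r_k$ on $K$ for $n_k\le j<n_{k+1}$, so $F^j\to\infty$ uniformly on $K$. In case (O), (b) gives $F^{\tau_k}(K)\subset\mathbb B$. Also, by the choice of $\eta_k$ in Step 4, $F$ satisfies (2) on $K$ with $r_{k+1},n_{k+1}$. Thus $|F^{n_{k+1}}|>r_{k+1}$ on $K$, which proves (O).

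*The Fatou set.* Since the diameters tend to $0$, the iterates are equicontinuous on $\operatorname{int}K$. Now let $\zeta\in\partial K$. By (b) and (c), one of the points $F^{\tau_k}(\zeta)$, $F^{\tau_k}(p^{(k)})$ lies in $\mathbb B$, and the other has norm greater than $r_k$. A subsequence of $(p^{(k)})$ tends to $\zeta$, so the iterates are not equicontinuous at $\zeta$. Therefore $\partial K$ misses the Fatou set. Every component $\Omega$ of $\operatorname{int}K$ has $\partial\Omega\subset\partial K$, so it is a Fatou component.

*Wandering.* The automorphism $F$ permutes its Fatou components. If two images of $\Omega$ met, we would have $F^j(\Omega)=\Omega$ for some $j\ge1$. The orbit of $\Omega$ would then lie in the compact set $K\cup\dots\cup F^{j-1}(K)$, which contradicts both (E) and (O). So $\Omega$ is a wandering domain of the stated type. $\square$

**Remark.** If $\operatorname{int}K\neq\varnothing$, then $f$ is transcendental. Indeed, the only polynomial map in $\mathcal E$ is the affine map $f_*$. An affine $F$ with $\operatorname{diam}F^n(K)\to0$ has linear part of spectral radius less than $1$, so all its orbits are bounded. In particular, the unit ball of $\mathbb C^2$ occurs as an escaping, and as an oscillating, wandering domain of a transcendental Hénon map.
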